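# The exact regularity of a Monge–Ampère exhaustion at its center

Claude

*Autonomous unpublished manuscript*

**Abstract.** Patrizio and Spiro related the differentiability of a Monge–Ampère exhaustion at its center to the vanishing of the first Bland–Duchamp invariants, losing a factor of two in each direction. We give a short elementary proof with no loss. The first $k$ invariants vanish in some normal form if and only if the exhaustion is $C^{k+1}$, and it is then $C^{k+1,1}$. Both directions follow from the power series of a holomorphic chart along the radial discs.

## 1. Introduction

Let $(M,\tau)$ be a manifold of circular type with center $x_0$. The main example, due to Lempert [L], is a smoothly bounded strongly convex domain, with $\tau$ the squared hyperbolic tangent of the Kobayashi distance from $x_0$. Every such manifold has a normal form $(B,J)$, where $B$ is the unit ball. The complex structure $J$ is encoded by the Bland–Duchamp invariants $\phi^{(0)},\phi^{(1)},\dots$ [BD, PS1]. Definitions are recalled in §2.

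**Known results.** Stoll [S] proved that if $\tau$ is $C^\infty$ at $x_0$, then $M$ is the standard ball; see also Burns [Bu]. The main theorem of Patrizio and Spiro [PS2, Theorems 4.1 and 5.5] treats finite differentiability.

* **(A)** Suppose $\phi^{(0)}=\dots=\phi^{(k-1)}=0$. If $k\ge3$, then $J$ is $C^{\lfloor k/2\rfloor-1}$ in the standard coordinates of $B$. If $k\ge6$, then $\tau$ is $C^{\lfloor k/2\rfloor}$.
* **(B)** If $\tau$ is $C^{2m}$ at $x_0$, with $m\ge1$, then some normal form has $\phi^{(0)}=\dots=\phi^{(m-1)}=0$.

I know of no later improvement or other proof. The subsequent paper [PS3] concerns a different question, the existence of exhaustions with other centers.

**What is new.** Say that $\tau$ *has a Taylor polynomial of order $m$* if $\tau(w)=T(w,\bar w)+o(|w|^m)$ for a polynomial $T$, in holomorphic coordinates $w$ centered at $x_0$. This condition is independent of the coordinates, and it holds if $\tau$ is $C^m$.

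**Theorem 1.** *Let $(M,\tau)$ be a manifold of circular type and let $k\ge1$. The following are equivalent.*

* (a) *Some normal form of $(M,\tau)$ has $\phi^{(0)}=\dots=\phi^{(k-1)}=0$.*
* (b) *$\tau$ is of class $C^{k+1,1}$ near $x_0$.*
* (c) *$\tau$ has a Taylor polynomial of order $k+1$.*

*In this case every normal form $(B,J)$ with $\phi^{(0)}=0$ is as in (a), and its structure $J$ is $C^{k-1,1}$ near $0$ in the standard coordinates.*

Theorem 1 contains (A). Taking $k=2m-1$ gives (B), with $2m-1$ vanishing invariants in place of $m$. Letting $k\to\infty$ gives Stoll's theorem for manifolds of circular type. The explicit examples in §4 show that the orders in (b) and (c) are optimal for every $k$.

**Comparison of the proofs.** In [PS2], (A) uses the Newlander–Nirenberg theorem for structures of finite regularity. The proof of (B) starts from Burns's theorem that the Monge–Ampère leaves are flat and totally geodesic for the Kähler metric $dd^c\tau$. One induction shows that covariant derivatives of the curvature vanish at $x_0$, and a second converts these into the invariants.

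We use none of this. The whole mechanism is the following pair of formulas, valid in a suitable chart whenever (a) holds:
$$
\tau=|w|^2-2\operatorname{Re}h+O(|w|^{k+3}),\qquad 
\phi^{(k)}=-\Big(\frac{\partial^2h}{\partial\bar w_a\,\partial\bar w_b}\Big),
$$
where $h(\zeta w)=\zeta^{k+1}\bar\zeta\,h(w)$. Such an $h$ can be a polynomial only if it is linear in $\bar w$.

The proof of Theorem 1 quotes only the existence of normal forms and of their invariants [PS1], which is already needed to state (A) and (B). Expanding along discs is the device behind Forelli's theorem [F], also used by Stoll. Scalar potentials for deformation tensors appear in [BD].

## 2. Definitions

A *manifold of circular type* [P] is a complex $n$-manifold $M$ with a continuous exhaustion $\tau:M\to[0,1)$ such that:

* $\tau$ vanishes at a single point $x_0$ and is comparable to $|w|^2$ in holomorphic coordinates centered there;
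* $\tau$ is smooth on the blow-up of $M$ at $x_0$;
* $dd^c\tau>0$, $dd^c\log\tau\ge0$ and $(dd^c\log\tau)^n=0$ off $x_0$.

Let $\widetilde B$ be the blow-up of the unit ball $B\subset\mathbb C^n$ at $0$, and let $J_{\rm st}$ be the standard complex structure. The distributions $\mathcal Z_z=\mathbb Cz$ and $\mathcal H_z=z^\perp$ (the Hermitian orthogonal complement) extend smoothly to $\widetilde B$. Consider a smooth complex structure $J$ on $\widetilde B$ such that:

* **(L1)** $J=J_{\rm st}$ on $\mathcal Z$, and $J\mathcal H=\mathcal H$;
* **(L2)** $J$ is smoothly homotopic to $J_{\rm st}$ through complex structures satisfying (L1).

Write $(B,J)$ for its blow-down, that is, the complex manifold whose blow-up at $0$ is $(\widetilde B,J)$. Its holomorphic charts need not be smooth at $0$ in the standard coordinates $z$.

A *normalizing map* is a biholomorphism $\Phi:M\to(B,J)$ with $\tau=|\Phi|^2$ that sends the leaves of $\ker dd^c\log\tau$ to the radial discs. Its target is a *normal form* of $(M,\tau)$. The following is the setting established in [PS1].

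> Every manifold of circular type has a normal form. In each normal form,
> $$\mathcal H^{0,1}_J=\{X+\phi X: X\in\mathcal H^{0,1}\}$$
> for a tensor $\phi:\mathcal H^{0,1}\to\mathcal H^{1,0}$, the *deformation tensor*. It has a convergent expansion $\phi=\sum_{j\ge0}\phi^{(j)}$, where pull-back by $z\mapsto\zeta z$ multiplies $\phi^{(j)}$ by $\zeta^j$.

The $\phi^{(j)}$ are the *Bland–Duchamp invariants*. Extend $\phi$ by zero on $\mathcal Z^{0,1}$, and regard it on $B\setminus\{0\}$ as a matrix:
$$\phi(\partial/\partial\bar z_b)=\sum_a\phi_{ab}\,\partial/\partial z_a .$$
The differential of a real dilation is scalar, and $\phi$ takes values in $\mathcal H^{1,0}$. Hence
$$
\phi^{(j)}_{ab}(tz)=t^j\phi^{(j)}_{ab}(z)\quad(t>0),\qquad\quad \sum_a\bar z_a\,\phi^{(j)}_{ab}(z)=0. \tag{1}
$$

## 3. Proof of Theorem 1

### The expansion of a chart

Identify $M$ with a normal form $(B,J)$, and let $w=F(z)$ be a holomorphic chart with $F(0)=0$. We write $\tau(w)$ for the exhaustion in this chart, so that $\tau(F(z))=|z|^2$.

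Being biholomorphic, $F$ lifts to a diffeomorphism between neighborhoods of the exceptional divisors of $\widetilde B$ and $\widetilde{\mathbb C}^n$. Thus $F(\zeta v)$ is smooth in $(\zeta,v)$ for $v\neq0$ and small $\zeta$, including $\zeta=0$. By (L1) it is holomorphic in $\zeta$. Its power series in $\zeta$ gives
$$
F=F_1+F_2+\cdots,\qquad F_j(\zeta z)=\zeta^jF_j(z). \tag{2}
$$
By Cauchy's formula, the $F_j$ are smooth off $0$, the series can be differentiated termwise there, and the remainder after $F_j$ is $O(|z|^{j+1})$.

The first term $F_1$ is the isomorphism that the lift induces between the normal bundles of the two divisors. Both bundles are $\widetilde{\mathbb C}^n\to\mathbb{CP}^{n-1}$, so $F_1$ is a diffeomorphism of $\widetilde{\mathbb C}^n$.

The vectors $\partial/\partial\bar z_b+\phi(\partial/\partial\bar z_b)$ have type $(0,1)$ for $J$, so they annihilate $F$. In terms of the matrices $\partial F=(\partial F^a/\partial z_b)$ and $\bar\partial F=(\partial F^a/\partial\bar z_b)$, this says
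$$
\bar\partial F=-\,\partial F\cdot\phi. \tag{3}
$$

We also need one fact from calculus.

**Lemma 2.** *If $f$ is defined near $0\in\mathbb C^n$, is smooth on the blow-up, and is $O(|z|^{m+1})$, then $f$ is $C^{m,1}$ near $0$.*

*Proof.* In polar coordinates $z=rv$ we have $f=r^{m+1}g(r,v)$, with $g$ smooth up to $r=0$. Each Euclidean partial derivative has the form $c(v)\partial_r+r^{-1}V$, with $V$ a smooth vector field on the sphere. So the derivatives of $f$ of order $j$ are $O(r^{m+1-j})$. Those of order at most $m$ extend continuously to $0$, and those of order $m+1$ are bounded. ∎

### The main step

**Proposition 3.** *Let $k\ge1$, and suppose that $(B,J)$ has $\phi^{(0)}=\dots=\phi^{(k-1)}=0$.*

1. *Near the center, $\tau$ is $C^{k+1,1}$ in holomorphic coordinates and $J$ is $C^{k-1,1}$ in standard coordinates.*
2. *If $\tau$ has a Taylor polynomial of order $k+2$, then $\phi^{(k)}=0$.*

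*Proof.* Compare the terms of (3) that are homogeneous under real dilations. The right side has only terms of degree at least $k$, while $\bar\partial F_j$ has degree $j-1$. So $F_1,\dots,F_k$ are holomorphic, and hence are homogeneous polynomials.

The polynomial map $P=F_1+\dots+F_k$ has invertible linear part, so $P^{-1}\circ F$ is another holomorphic chart. Replacing $F$ by it, we get
$$
F(z)=z+E(z)+O(|z|^{k+2}),\qquad E=F_{k+1}.
$$
The part of (3) of degree $k$ now reads
$$
\phi^{(k)}=-\bar\partial E. \tag{4}
$$
Inverting $w=F(z)$ gives $z=w-E(w)+O(|w|^{k+2})$. Since $\tau=|z|^2$,
$$
\tau(w)=|w|^2-2\operatorname{Re}h(w)+O(|w|^{k+3}),\qquad h(w):=\sum_a\bar w_aE^a(w). \tag{5}
$$
Note that $h(\zeta w)=\zeta^{k+1}\bar\zeta\,h(w)$.

*Part 1.* The function $\tau-|w|^2$ is smooth on the blow-up and is $O(|w|^{k+2})$. By Lemma 2, $\tau$ is $C^{k+1,1}$. Likewise $F-z=O(|z|^{k+1})$, so $F$ is $C^{k,1}$ with $dF_0=\mathrm{Id}$. Therefore $J=(dF)^{-1}J_{\rm st}\,dF$ is $C^{k-1,1}$.

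*Part 2.* By (4) and (1),
$$
\frac{\partial h}{\partial\bar w_b}=E^b(w)-\sum_a\bar w_a\,\phi^{(k)}_{ab}(w)=E^b(w),
\qquad\text{and so}\qquad
\phi^{(k)}_{ab}=-\frac{\partial^2h}{\partial\bar w_a\,\partial\bar w_b}. \tag{6}
$$
Suppose $\tau$ has a Taylor polynomial of order $k+2$. Restricting (5) to rays shows that $-2\operatorname{Re}h$ is its homogeneous part of degree $k+2$. So $\operatorname{Re}h$ is a polynomial, and so is
$$\operatorname{Im}h(w)=\operatorname{Re}h\big(e^{-i\pi/(2k)}w\big).$$
Thus $h$ is a polynomial in $(w,\bar w)$. By its homogeneity it is linear in $\bar w$, and (6) gives $\phi^{(k)}=0$. ∎

### The invariant of order zero

To make $\phi^{(0)}$ vanish we may have to change the normal form. For $\tau\in C^2$ this is done in [PS2, Theorem 5.2] using extremal discs and the circular representation. Here we simply compose with $F_1$.

**Proposition 4.** *If $\tau$ has a Taylor polynomial of order $2$, then some normal form has $\phi^{(0)}=0$.*

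*Proof.* Take any normalizing map $\Phi:M\to(B,J)$ and any chart $F$ as above, and put $A=F_1$. We have $\tau=Q+o(|w|^2)$ with $Q$ a positive definite real quadratic form. Dividing $\tau(F(tz))=t^2|z|^2$ by $t^2$ and letting $t\to0$ gives $Q(A(z))=|z|^2$.

Since $A$ is onto and $A(iz)=iA(z)$, the form $Q$ is Hermitian. After a complex linear change of the chart, $Q=|w|^2$. Then $|A(z)|=|z|$, so $A$ is a diffeomorphism of $\widetilde B$ that maps radial discs complex linearly onto radial discs.

By (L1), $dF_{tz}(z^\perp)$ is a complex hyperplane. So is its limit $dA_z(z^\perp)$ as $t\to0$. This limit is tangent at $A(z)$ to the sphere centered at $0$, so it equals $A(z)^\perp$. Thus $A$ preserves $\mathcal H$, and $J'=A_*J$ satisfies (L1). Its blow-down has the chart
$$G=F\circ A^{-1}=z+G_2+G_3+\cdots .$$

To check (L2), let $J'_t$ be the pull-back of $J'$ by $z\mapsto tz$, for $0<t\le1$. It satisfies (L1). For small $t$ it is the pull-back of $J_{\rm st}$ by the lift of $t^{-1}G(tz)$ to $\widetilde B$. For $|v|=1$, this lift is
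$$
([v],\zeta v)\longmapsto([g],\zeta g),\qquad g=v+t\zeta\,G_2(v)+(t\zeta)^2G_3(v)+\cdots .
$$
It is smooth in all variables up to $t=0$, where it is the identity. So $J'_t$ is the required homotopy.

Hence $A\circ\Phi$ is a normalizing map onto $(B,J')$. For this normal form and the chart $G$, the part of (3) of degree $0$ reads $\phi^{(0)}=0$. ∎

### Conclusion

Proposition 3(1) gives (a)⇒(b), and (b)⇒(c) is Taylor's theorem.

Assume (c). Then $\tau$ has Taylor polynomials of all orders up to $k+1$. By Proposition 4, there is a normal form with $\phi^{(0)}=0$. In any such normal form, Proposition 3(2) gives successively $\phi^{(1)}=0,\dots,\phi^{(k-1)}=0$. This proves (a), and Proposition 3(1) gives the regularity of $J$. Theorem 1 is proved. ∎

## 4. Explicit examples

This section is not used in the proof above. Using the existence theory of [BD], Patrizio and Spiro obtained, for each $m\ge3$, strictly linearly convex domains close to $B$ whose squared Kobayashi distance from a point is $C^m$ but not $C^{4m+2}$ [PS2, Corollary 6.2]. We give a closed formula for domains whose regularity is known exactly.

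Let $n\ge2$ and $k\ge1$, and let $e_1,\dots,e_n$ be the standard basis. Put
$$
\alpha=\varepsilon z_1^{k+2},\qquad \beta=\frac{\bar z_2}{|z|^2},\qquad
F(z)=(1-k\alpha\beta^2)^{1/k}\,(z+2\alpha\beta\,e_2),\qquad F(0)=0,
$$
with the principal branch of the root.

**Proposition 5.** *For small real $\varepsilon\ne0$, the domain $D=F(B)$ is strongly convex with real-analytic boundary, and it tends smoothly to $B$ as $\varepsilon\to0$. Its squared Kobayashi distance from $0$ is $C^{k+1,1}$ near $0$, but not $C^{k+2}$.*

*Proof.* The substitution $z\mapsto\zeta z$ multiplies $\alpha$ by $\zeta^{k+2}$ and $\beta$ by $\zeta^{-1}$. So $F$ is holomorphic on radial discs and lifts smoothly to the blow-up of $\overline B$. The lift depends smoothly on $\varepsilon$ and is the identity for $\varepsilon=0$. It is therefore an embedding for small $\varepsilon$. Since $F$ is real-analytic off $0$, the first assertion follows.

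*The normal form.* Write $F=\lambda y$, where $\lambda=(1-k\alpha\beta^2)^{1/k}$ and $y=z+2\alpha\beta e_2$. Let a dot denote the bilinear product on $\mathbb C^n$, and set
$$q=\frac{\bar z}{|z|^2}-\beta^2\frac{\partial\alpha}{\partial z_1}\,e_1 .$$
Then
$$
q\cdot y=1-k\alpha\beta^2,\qquad
q\cdot dy=\frac{\bar z\cdot dz}{|z|^2}+2\beta\,d(\alpha\beta)-\beta^2d\alpha=\frac{\bar z\cdot dz}{|z|^2}+d(\alpha\beta^2).
$$
Since $(1-k\alpha\beta^2)\,d\lambda=-\lambda\,d(\alpha\beta^2)$, it follows that
$$q\cdot dF=\lambda\,\frac{\bar z\cdot dz}{|z|^2}.$$
So $dF_z$ maps $z^\perp$ onto the complex hyperplane $\{X:q\cdot X=0\}$. Hence $J=F^*J_{\rm st}$ satisfies (L1), and varying $\varepsilon$ gives (L2).

Put $\tau=|F^{-1}|^2$. By (L1), the form $d^c|z|^2$ is the same for $J$ as for $J_{\rm st}$. Therefore
$$F^*dd^c\tau=dd^c|z|^2,\qquad F^*dd^c\log\tau=dd^c\log|z|^2,$$
with the standard forms on the right. Since $J$ is uniformly close to $J_{\rm st}$, the first form is $J$-positive. The second has kernel $\mathcal Z$ and is $J$-positive on $\mathcal H$. So $(D,\tau)$ is of circular type, and $F^{-1}$ is a normalizing map.

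*The regularity of $\tau$.* The expansion (2) of $F$ begins with $z+E$, where $E=2\alpha\beta e_2-\alpha\beta^2z$ has degree $k+1$. The component $E^1=-\varepsilon z_1^{k+3}\bar z_2^2/|z|^4$ is not holomorphic. By (3), the invariants $\phi^{(0)},\dots,\phi^{(k-1)}$ vanish and $\phi^{(k)}=-\bar\partial E\ne0$. By Proposition 3, $\tau$ is $C^{k+1,1}$ but not $C^{k+2}$.

*The Kobayashi distance.* Let $f$ be a holomorphic map from the unit disc to $D$ with $f(0)=0$. The function $\log\tau(f(\zeta))-\log|\zeta|^2$ is bounded above near $0$, so it extends subharmonically to the disc. The maximum principle gives $\tau(f(\zeta))\le|\zeta|^2$. Equality holds for the discs $f(\zeta)=F(\zeta v)$ with $|v|=1$, and these cover $D$.

On a bounded convex domain, the Kobayashi distance between two points is the infimum of the Poincaré distances between their preimages under single holomorphic discs [L]. Hence the squared Kobayashi distance from $0$ is $\chi\circ\tau$, where $\chi(x)=(\operatorname{artanh}\sqrt x)^2$. Since $\chi$ is analytic at $0$ with $\chi'(0)=1$, this function has the same regularity as $\tau$. ∎
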